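\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lb}{\bar L^2}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\vphi}{\varphi}
\newcommand{\En}{\mathbf{1}}
\newcommand{\Ion}{I_{\mathrm{ion}}}
\newcommand{\Iap}{I_{\mathrm{app}}}
\newcommand{\dx}{\,d\bx}
\newcommand{\dt}{\,dt}
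\newcommand{\ds}{\,ds}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Existence for the electromechanical bidomain model]
{A short existence proof for the stochastic electromechanical bidomain model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic bidomain equations coupled, through an activation variable, to linearized incompressible elasticity. We give a short proof of the theorem of Bendahmane, Karlsen and Mrou\'e on the existence of weak martingale solutions. The approximations come from a linearly implicit Euler scheme, each step of which is solved by the Lax--Milgram lemma. One second-moment estimate and one application of the classical Skorokhod theorem suffice for the passage to the limit. The proof uses no regularized system, Galerkin basis, It\^o formula, higher moments, non-metric path space or de Rham theorem.
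\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

An electrical wave in the heart makes the muscle contract, and the contraction changes the conductivities through which the wave travels. The electrical part of this loop is described by the bidomain equations. Their variational theory goes back to \cite{CFS}, and weak solutions for generalized FitzHugh--Nagumo kinetics were constructed in \cite{BCP}. The coupling with linearized elasticity was analyzed in \cite{ABQR}. For the bidomain equations without mechanics, multiplicative noise is treated in \cite{BK} and additive noise in \cite{HHS,KMS}.

Bendahmane, Karlsen and Mrou\'e \cite{BKM} combined noise and mechanics, and established the existence of weak martingale solutions \cite[Theorem 1.1]{BKM}. They add four artificial time derivatives to the system, apply the Faedo--Galerkin method, and remove the two approximations one after the other. Each limit uses the Skorokhod--Jakubowski theorem. The approximate pressures have no uniform bound, and their limit is identified with a stochastic de Rham theorem.

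We know of no other proof. The general results of \cite{RSZ} require coercivity on a compactly embedded space, and do not apply directly because two of the unknowns do not diffuse. The fixed point theorem of \cite{HKT} takes as input the well-posedness, continuity and compactness of a decoupled stochastic problem. Our aim is a direct and elementary argument.

\subsection{The problem and the main result}

Let $\cO\subset\R^3$ be a bounded connected Lipschitz domain with outer normal $\bn$, let $T,\alpha>0$, and put $\cO_T=(0,T)\times\cO$. The unknowns are the displacement $\bu$, the pressure $p$, the potentials $v_i$, $v_e$ and $v=v_i-v_e$, the gating variable $w$ and the activation $\gamma$. In $\cO_T$ they satisfy
\begin{equation}\label{eq:model}
\boxed{
\begin{aligned}
&-\nabla\cdot\bigl(\nabla\bu\,\sigma(\bx,\gamma)\bigr)+\nabla p
=\nabla\cdot\sigma(\bx,\gamma)+\bg,\qquad \nabla\cdot\bu=0,\\
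&dv-\nabla\cdot\bigl(\bM_i(\bx,\nabla\bu)\nabla v_i\bigr)\dt+\Ion(v,w)\dt
=\Iap^i\dt+\beta_v(v)\,dW^v,\\
&dv+\nabla\cdot\bigl(\bM_e(\bx,\nabla\bu)\nabla v_e\bigr)\dt+\Ion(v,w)\dt
=\Iap^e\dt+\beta_v(v)\,dW^v,\\
&dw=H(v,w)\dt+\beta_w(v)\,dW^w,\qquad \partial_t\gamma=G(\gamma,w).
\end{aligned}}
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{eq:bc}
\begin{gathered}
\nabla\bu\,\sigma(\bx,\gamma)\bn-p\bn=-\alpha\bu,\qquad
\bM_j(\bx,\nabla\bu)\nabla v_j\cdot\bn=0\quad(j=i,e),\\
(v,w,\gamma)(0)=(v_0,w_0,\gamma_0).
\end{gathered}
\end{equation}
The model of \cite{BKM} is the case $\Iap^i=-\Iap^e=\Iap$. For $u=v,w$, the term $\beta_u(v)\,dW^u$ means $\sum_{l\ge1}\beta_{u,l}(v)\,dW^u_l$. A \emph{stochastic basis} is a filtered probability space satisfying the usual conditions, together with a family $W=(W^v_l,W^w_l)_{l\ge1}$ of independent adapted Brownian motions whose increments after time $t$ are jointly independent of $\cF_t$.

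We number the assumptions as in \cite{BKM} and omit the parts that we do not need.

\medskip
\noindent{\bf (A.1)} The matrix $\sigma(\bx,\gamma)$ is symmetric and continuous on $\bar\cO\times\R$, with eigenvalues in a fixed interval $[1/c,c]$. Moreover, $\bg\in L^2(\cO_T)^3$.

\medskip
\noindent{\bf (A.2)} The matrices $\bM_j(\bx,\mathbf F)$ are symmetric, measurable in $\bx$ and continuous in $\mathbf F$, with eigenvalues in $[1/c,c]$.

\medskip
\noindent{\bf (A.3)} $G(\gamma,w)=\eta_1(\beta w-\eta_2\gamma)$ with constants $\beta,\eta_1,\eta_2$.

\medskip
\noindent{\bf (A.4)} $\Ion(v,w)=I_1(v)+(c_{I,3}+c_{I,4}v)w$ and $H(v,w)=h(v)+c_Hw$, where $c_{I,3},c_{I,4},c_H\in\R$. The functions $I_1,h$ are continuous and, for some $\underline c>0$,
$$
\abs{I_1(v)}\le C(1+\abs v^3),\qquad I_1(v)v\ge\underline c\,v^4-Cv^2,\qquad \abs{h(v)}\le C(1+\abs v).
$$

\noindent{\bf (A.5)} The potentials are normalized by $\int_\cO v_e\dx=0$.

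\medskip
\noindent{\bf (A.6)} For $u=v,w$, the functions $\beta_{u,l}\in C^1(\R)$ satisfy
$$
\sum_l\abs{\beta_{u,l}(z)}^2\le C(1+z^2),\qquad
\sum_l\abs{\beta_{u,l}(z)-\beta_{u,l}(z')}^2\le C\abs{z-z'}^2 .
$$

We write $L^q$ and $H^1$ for the spaces on $\cO$, and $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2$. By \emph{data} on a stochastic basis we mean a collection
$$
D=(v_0,w_0,\gamma_0,\Iap^i,\Iap^e,W)
$$
of the following kind. The triple $(v_0,w_0,\gamma_0)$ is $\cF_0$-measurable with values in $L^2\times H^1\times H^1$, and $\E\bigl[\norm{v_0}^2+\norm{w_0}^2\bigr]<\infty$. The currents are predictable, belong to $L^2(\Omega;L^2(\cO_T))$, and satisfy
\begin{equation}\label{eq:compat}
\int_\cO(\Iap^i-\Iap^e)\dx=0\quad\text{for a.e.~$(\omega,t)$}.
\end{equation}
No solution can exist without \eqref{eq:compat}, as one sees by integrating the difference of the two equations for $v$ over $\cO$.

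\begin{thm}[global existence]\label{thm:main}
Assume {\bf (A.1)}--{\bf (A.6)}, and let $D$ be data on some stochastic basis. Then \eqref{eq:model}--\eqref{eq:bc} has a weak martingale solution, in the sense of Definition \ref{def:sol}, whose data have the same law as $D$. If $h$ is Lipschitz, then $w,\gamma\in C([0,T];H^1)$ almost surely.
\end{thm}

Remark \ref{rem:compare} explains how this yields \cite[Theorem 1.1]{BKM}, where initial moments of order greater than $9/2$ are assumed.

\subsection{Outline of the proof}

Three observations shorten the argument.

First, the mechanical equations need no approximation. With the Robin condition, the test space is all of $(H^1)^3$, on which the divergence has an explicit right inverse. So $(\bu,p)$ is a continuous function of $(\gamma,\bg)$, bounded independently of $\gamma$.

Second, the degeneracy of the bidomain equations disappears when time is discretized, because one implicit step is a coercive problem for $(v_i,v_e)$. We treat the ionic current explicitly and cut it off where $v$ is large, so that each step is linear. The approximations are then Borel functions of the data, and they carry over at once to any other probability space.

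Third, $w$ and $\gamma$ are given in terms of $v$ and the noise by Duhamel's formula, in $\cO$ and also on $\partial\cO$. So $v$ is the only unknown for which tightness is needed, and no gradient estimates for the approximations of $w$ and $\gamma$ are required.

The individual tools are known. The formulation for the pair $(v_i,v_e)$ is that of \cite{CFS}, and the strong convergence of $\nabla\bu$ is derived from coercivity in \cite{BKM} as well. Implicit time stepping for stochastic evolution equations is studied in \cite{GM}, and is used to construct martingale solutions in \cite{VZ,DGL}. Our cut-off is a variant of the tamed and truncated Euler schemes \cite{HJK,BJ}. Compactness through Fourier analysis in time is due to J.-L.~Lions (see \cite[Chapter III]{Temam}), and tightness through fractional time regularity is the method of \cite{FG}. Lemma \ref{lem:int} is a version of \cite[Lemma 2.1]{DGT}. No result of \cite{BKM} or \cite{BK} is used.

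Section \ref{sec:sol} defines solutions and Section \ref{sec:approx} constructs the approximations. The energy estimate is in Section \ref{sec:est}, tightness is proved in Section \ref{sec:tight}, and Section \ref{sec:limit} passes to the limit.

\section{Notion of solution}\label{sec:sol}

Let $\Lb=L^2(\bar\cO,d\bx+dS)=L^2(\cO)\times L^2(\partial\cO)$. We regard $H^1$ as a subspace of $\Lb$ by pairing each function with its trace. For elements of $\Lb$, the symbols $(\cdot,\cdot)$ and $\norm\cdot$ refer to the component in $\cO$. We shall use the embedding $H^1\subset L^4$, the compactness of $H^1\subset L^2$, and the trace and Friedrichs inequalities
\begin{equation}\label{eq:trace}
\norm z_{\Lb}^2\le C\norm z\norm z_{H^1},\qquad
\norm z_{H^1}^2\le C\bigl(\norm{\nabla z}^2+\norm z_{L^2(\partial\cO)}^2\bigr);
\end{equation}
for the former see \cite[Theorem 1.5.1.10]{Grisvard}. Dual norms are denoted by $\norm\cdot_*$.

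For $\gamma\in\Lb$, $\bg\in(L^2)^3$ and $\bu,\bpsi\in(H^1)^3$, set
\begin{align}
b_\gamma(\bu,\bpsi)&=\int_\cO\nabla\bu\,\sigma(\bx,\gamma):\nabla\bpsi\dx
+\alpha\int_{\partial\cO}\bu\cdot\bpsi\,dS,\notag\\
\langle\ff(\gamma,\bg),\bpsi\rangle&=\int_\cO\bigl(\bg\cdot\bpsi-\sigma(\bx,\gamma):\nabla\bpsi\bigr)\dx
+\int_{\partial\cO}\sigma(\bx,\gamma)\bn\cdot\bpsi\,dS.\label{eq:load}
\end{align}
Thus $\ff$ is the load $\nabla\cdot\sigma(\bx,\gamma)+\bg$ after an integration by parts.

Pairs of potentials are written with capital letters and their differences with small ones. For example, $\Phi=(\vphi_i,\vphi_e)$ and $\vphi=\vphi_i-\vphi_e$. Let $\V$ be the subspace of $(H^1)^2$ defined by $\int_\cO\vphi_e\dx=0$, and put
$$
a(\bu;V,\Phi)=\sum_{j=i,e}\bigl(\bM_j(\bx,\nabla\bu)\nabla v_j,\nabla\vphi_j\bigr),\qquad
\ell(\Phi)=(\Iap^i,\vphi_i)-(\Iap^e,\vphi_e).
$$
By {\bf (A.2)} and the Poincar\'e inequality for $\vphi_e$, there is $\kappa>0$ such that
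\begin{equation}\label{eq:coercive}
\norm\vphi^2+a(\bu;\Phi,\Phi)\ge\kappa\norm\Phi_\V^2\qquad\text{for all $\bu$ and all $\Phi\in\V$}.
\end{equation}

\begin{defi}[weak martingale solution]\label{def:sol}
A weak martingale solution consists of a stochastic basis, data on it, and processes $V=(v_i,v_e)$, $v$, $\bu$, $p$, $w$, $\gamma$, with $v,w,\gamma$ adapted, such that the following holds almost surely. Here $N_u(t)=\int_0^t\beta_u(v)\,dW^u$ for $u=v,w$.
\begin{enumerate}
\item $\bu\in L^2(0,T;(H^1)^3)$, $p\in L^2(\cO_T)$, $V\in L^2(0,T;\V)$ and $v=v_i-v_e\in L^4(\cO_T)$.
\item $v\in C([0,T];L^2)$ and $w,\gamma\in C([0,T];\Lb)$.
\item For a.e.~$t$ and all $\bpsi\in(H^1)^3$,
\begin{equation}\label{eq:mech}
b_\gamma(\bu,\bpsi)-(p,\nabla\cdot\bpsi)=\langle\ff(\gamma,\bg),\bpsi\rangle,\qquad\nabla\cdot\bu=0.
\end{equation}
\item For all $t$ and all $\Phi\in(H^1)^2$,
\begin{equation}\label{eq:bidomain}
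(v(t),\vphi)+\int_0^t\bigl[a(\bu;V,\Phi)+(\Ion(v,w),\vphi)\bigr]\ds
=(v_0+N_v(t),\vphi)+\int_0^t\ell(\Phi)\ds.
\end{equation}
\item For all $t$, in $\Lb$,
\begin{equation}\label{eq:ode}
w(t)=w_0+\int_0^tH(v,w)\ds+N_w(t),\qquad\gamma(t)=\gamma_0+\int_0^tG(\gamma,w)\ds.
\end{equation}
\end{enumerate}
\end{defi}

The equations \eqref{eq:ode} are linear in $(w,\gamma)$, and their solution is
\begin{equation}\label{eq:duhamel}
\begin{aligned}
w(t)&=\zeta(t)+c_H\int_0^te^{c_H(t-s)}\zeta(s)\ds,
\qquad \zeta(t):=w_0+\int_0^th(v)\ds+N_w(t),\\
\gamma(t)&=e^{-\eta_1\eta_2t}\gamma_0+\eta_1\beta\int_0^te^{-\eta_1\eta_2(t-s)}w(s)\ds.
\end{aligned}
\end{equation}

\begin{rem}[comparison with \cite{BKM}]\label{rem:compare}
The choices $\Phi=(\vphi_i,0)$ and $\Phi=(0,-\vphi_e)$ in \eqref{eq:bidomain} give the two bidomain identities of \cite[Definition 2.1]{BKM}. Restricting \eqref{eq:ode} to $\cO$ gives the identities for $w$ and $\gamma$. Conditions (1) and (2), with adaptedness, imply the regularity and predictability required there. To prescribe three initial laws, enlarge the basis carrying $\Iap$ by independent $\cF_0$-measurable variables with these laws. Since the basis is part of the solution, a random current is reproduced in law, jointly with the noise. Three further points need comment.

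(a) \emph{The currents.} For $\Iap^i=-\Iap^e=\Iap$, condition \eqref{eq:compat} says that $\Iap$ has zero spatial mean. This is not listed in \cite{BKM}, but it is forced by the definition of solution given there: take $\vphi_i=\vphi_e=1$. So we cover every current for which that theorem can hold. We also cover the convention $\Iap^i=\Iap^e$, to which the energy identity in \cite[Section 4]{BKM} corresponds. In that case \eqref{eq:compat} is automatic.

(b) \emph{The load.} The hypotheses of \cite{BKM} do not by themselves make $\nabla\cdot\sigma(\bx,\gamma)$ integrable; consider $\sigma=(2+\sin e^\gamma)\mathbf I$ and $\gamma=\abs{\bx}^{-1/4}\in H^1$, with $0\in\cO$. The proof of \cite[Lemma 4.1]{BKM} uses in addition that $h$ and $\sigma$ have bounded derivatives. In that case Theorem \ref{thm:main} gives $\sigma(\cdot,\gamma(t))\in H^1$. By Green's formula, \eqref{eq:load} is then exactly the integral $\int_\cO(\nabla\cdot\sigma(\bx,\gamma)+\bg)\cdot\bpsi\dx$ of \cite{BKM}. Without these bounds, \eqref{eq:load} gives that integral a meaning, and our existence proof does not need them.

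(c) \emph{The kinetics.} Assumption (A.4) of \cite{BKM} also contains a one-sided Lipschitz condition on $(\Ion,H)$, which we do not use. That condition forces $c_{I,4}=0$, as one sees by taking $w_1=w_2\to\pm\infty$ in it. Here $c_{I,4}$ is arbitrary.
\end{rem}

\section{Approximate solutions}\label{sec:approx}

We use the Lax--Milgram lemma together with the following stability property. Let $B_m,B$ be bounded bilinear forms with a common coercivity constant $\nu$. If $B_m(z_m,\cdot)=f_m$ and $B(z,\cdot)=f$, then testing with $z_m-z$ gives
\begin{equation}\label{eq:LM}
\nu\norm{z_m-z}\le\norm{f_m-f}_*+\norm{B_m(z,\cdot)-B(z,\cdot)}_*,
\end{equation}
with the norm of the underlying space on the left. For the forms below, the last term tends to zero whenever the coefficients are uniformly bounded and converge in measure, by dominated convergence.

\begin{lem}[the mechanical equations]\label{lem:mech}
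For each $(\gamma,\bg)\in\Lb\times(L^2)^3$, problem \eqref{eq:mech} has a unique solution $(\bu,p)\in(H^1)^3\times L^2$. It depends continuously on $(\gamma,\bg)$, and
$$
\norm\bu_{H^1}+\norm p\le C(1+\norm\bg)
$$
with $C$ independent of $\gamma$. We write $\bu=\bU(\gamma,\bg)$.
\end{lem}

\begin{proof}
By {\bf (A.1)} and \eqref{eq:trace}, the form $b_\gamma$ is bounded and coercive, and $\norm{\ff}_*\le C(1+\norm\bg)$, all uniformly in $\gamma$. So there is a unique divergence-free $\bu$ such that the functional $L=b_\gamma(\bu,\cdot)-\ff$ vanishes on divergence-free fields.

Fix a ball containing $\cO$. For $q\in L^2$, let $\phi\in H^2\cap H^1_0$ solve $\Delta\phi=q\En_\cO$ in this ball, and put $Rq=\nabla\phi|_\cO$. Then $R:L^2\to(H^1)^3$ is bounded and $\nabla\cdot Rq=q$. The only possible pressure is the one defined by $(p,q)=\langle L,Rq\rangle$. It satisfies \eqref{eq:mech} because $\bpsi-R(\nabla\cdot\bpsi)$ is divergence-free. The bound follows from the construction.

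If $\gamma_m\to\gamma$ in $\Lb$, then $\sigma(\bx,\gamma_m)\to\sigma(\bx,\gamma)$ boundedly and in measure, both in $\cO$ and on $\partial\cO$. Hence $\ff$ is continuous in $(\gamma,\bg)$. By \eqref{eq:LM} so is $\bu$, and therefore so are $L$ and $p$.
\end{proof}

Fix an integer $n\ge4T$, and let $\tau=T/n$ and $t_k=k\tau$. For $t\in(t_k,t_{k+1}]$, write $t^-=t_k$ and $t^+=t_{k+1}$. Extend $\bg$ by zero beyond $T$. We look for a step process
$$
V^n(t)=Z^k\in\V\quad\text{for }t\in(t_k,t_{k+1}],\quad k=0,\dots,n.
$$
Its difference $v^n$ takes the values $z^k$. On $[0,T]$, set
$$
N^n_u(t)=\sum_{l\le n}\int_0^t\beta_{u,l}(v^n)\,dW^u_l,\qquad u=v,w.
$$
These are finite sums involving Brownian increments. Define $(w^n,\gamma^n)$ by \eqref{eq:duhamel}, with $(v^n,N_w^n)$ in place of $(v,N_w)$, and let
$$
\bu^n(t)=\bU\bigl(\gamma^n(t^-),\bg(t)\bigr),\qquad
\chi^n=\En_{\{\abs{v^n}^6\le n\}},\qquad J^n=\chi^n\Ion(v^n,w^n).
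$$
The scheme is \eqref{eq:bidomain} with the diffusion integral extended to the next grid point and the other integrals stopped at the previous one. For $0<t\le T+\tau$ and $\Phi\in\V$, we require
\begin{equation}\label{eq:scheme}
\begin{split}
(v^n(t),\vphi)&+\int_0^{t^+}a(\bu^n;V^n,\Phi)\ds+\int_0^{t^-}(J^n,\vphi)\ds\\
&=(v_0+N^n_v(t^-),\vphi)+\int_0^{t^-}\ell(\Phi)\ds.
\end{split}
\end{equation}
From now on, $C$ is independent of $n$. Assumption {\bf (A.4)} and Young's inequality give the pointwise bounds
\begin{equation}\label{eq:J}
\begin{gathered}
2J^nv^n\ge\underline c\,\abs{\chi^nv^n}^4-C\bigl(\abs{v^n}^2+\abs{w^n}^2\bigr),\\
\tau\abs{J^n}^2\le C\bigl(1+\abs{w^n}^2\bigr),\qquad
\abs{J^n}^{4/3}\le C\bigl(1+\abs{\chi^nv^n}^4+\abs{w^n}^2\bigr).
\end{gathered}
\end{equation}
The cut-off is there to ensure the second bound.

We regard $D$ as a random variable in the Polish space
$$
\cD=L^2\times H^1\times H^1\times L^2(\cO_T)^2\times\bigl(C([0,T])^\N\bigr)^2.
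$$

\begin{lem}[solvability of the scheme]\label{lem:scheme}
For each point of $\cD$, the scheme \eqref{eq:scheme} has a unique solution. Each $Z^k$ is a Borel function of the data up to time $t_k$. In particular, $V^n$ is predictable.
\end{lem}

\begin{proof}
Put $t_{-1}=0$, $y^0=v_0$ and, for $k\ge1$,
$$
y^k=z^{k-1}+\mu^k-\int_{t_{k-1}}^{t_k}J^n\ds,\qquad \mu^k=N^n_v(t_k)-N^n_v(t_{k-1}).
$$
Taking differences, we see that \eqref{eq:scheme} is equivalent to
\begin{equation}\label{eq:step}
(z^k,\vphi)+\int_{t_k}^{t_{k+1}}a(\bu^n;Z^k,\Phi)\ds=(y^k,\vphi)+\int_{t_{k-1}}^{t_k}\ell(\Phi)\ds
\end{equation}
for $k=0,\dots,n$ and $\Phi\in\V$. Both $\gamma^n(t_k)\in\Lb$ and $y^k\in L^2$ are Borel functions of $Z^0,\dots,Z^{k-1}$ and the data up to time $t_k$. Given these, \eqref{eq:step} is a linear problem for $Z^k$, with coercivity constant $\kappa\tau$ by \eqref{eq:coercive}. By \eqref{eq:LM} and Lemma \ref{lem:mech}, its unique solution depends continuously on $\gamma^n(t_k)$ and the right-hand side. The lemma follows by induction.
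\end{proof}

\section{A priori estimates}\label{sec:est}

\begin{lem}[energy estimate]\label{lem:energy}
The approximations satisfy
$$
\sup_{0<t\le T}\E\norm{v^n(t)}^2
+\E\int_0^T\Bigl(\norm{V^n}_\V^2+\norm{\chi^nv^n}_{L^4}^4+\norm{J^n}_{L^{4/3}}^{4/3}\Bigr)\dt\le C.
$$
\end{lem}

\begin{proof}
Let $e_k=\E\norm{z^k}^2$. By \eqref{eq:duhamel}, the It\^o isometry, {\bf (A.4)} and {\bf (A.6)},
\begin{equation}\label{eq:w}
\sup_{t\le t_k}\E\norm{w^n(t)}^2\le C+C\tau\sum_{m<k}e_m,\qquad
\E\norm{\mu^k}^2\le C\tau(1+e_{k-1}).
\end{equation}
Take $\Phi=2Z^k$ in \eqref{eq:step}. Using \eqref{eq:coercive}, the bound $2(y^k,z^k)\le\norm{y^k}^2+\norm{z^k}^2$, and Young's inequality for $\ell$, we get
\begin{equation}\label{eq:one}
(1-2\tau)\norm{z^k}^2+\kappa\tau\norm{Z^k}_\V^2
\le\norm{y^k}^2+C\sum_{j=i,e}\int_{t_{k-1}}^{t_k}\norm{\Iap^j}^2\ds.
\end{equation}
By induction, every $e_k$ is finite. For $k\ge1$ we have $v^n=z^{k-1}$ on $(t_{k-1},t_k]$, so
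$$
\norm{y^k}^2\le\norm{z^{k-1}}^2+2(z^{k-1},\mu^k)+2\norm{\mu^k}^2
+\int_{t_{k-1}}^{t_k}\bigl(2\tau\norm{J^n}^2-2(J^n,v^n)\bigr)\ds.
$$
The term $(z^{k-1},\mu^k)$ has mean zero. Insert this bound into \eqref{eq:one}, take expectations, apply \eqref{eq:J} and \eqref{eq:w}, and sum over $k=0,\dots,K$, where $K\le n$. The result is
$$
e_K+\kappa\,\E\int_0^{t_{K+1}}\norm{V^n}_\V^2\dt+\underline c\,\E\int_0^{t_K}\norm{\chi^nv^n}_{L^4}^4\dt
\le C+2\tau e_K+C\tau\sum_{k<K}e_k.
$$
Since $2\tau\le1/2$, the discrete Gr\"onwall inequality bounds the left-hand side. The bound for $J^n$ then follows from \eqref{eq:J} and \eqref{eq:w}.
\end{proof}

\section{Tightness and a.s.~representations}\label{sec:tight}

\begin{lem}\label{lem:tight}
The laws of $v^n$ are tight on $L^2(\cO_T)$.
\end{lem}

\begin{proof}
For $f\in L^2(0,T;H^1)$ and integers $r\ge0$, put
$$
\hat f_r=\int_0^Tf(t)\cos\frac{r\pi t}T\dt,\qquad [f]^2=\sum_{r\ge1}r^{1/2}\|\hat f_r\|_*^2,
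$$
where $\norm\cdot_*$ is the norm of $(H^1)^*$. Consider the set of $f$ with $\norm f_{L^2(0,T;H^1)}+[f]\le\rho$. On this set, each $\hat f_r$ is bounded in $H^1$, and so stays in a compact subset of $L^2$. Moreover, $\norm z^2\le\norm z_{H^1}\norm z_*$, the Cauchy--Schwarz inequality and Parseval's identity give
$$
\sum_{r>m}\|\hat f_r\|^2\le m^{-1/4}\sum_{r>m}\|\hat f_r\|_{H^1}\,r^{1/4}\|\hat f_r\|_*\le C\rho^2m^{-1/4}.
$$
The set is therefore relatively compact in $L^2(\cO_T)$. By Markov's inequality and Lemma \ref{lem:energy}, it remains to show that the expectation of $[v^n]$ is bounded.

Taking $\vphi_e=0$ in \eqref{eq:step}, we find that
$$
\sum_{k=1}^{n-1}\norm{z^k-z^{k-1}-\mu^k}_*\le\Lambda
:=C\int_0^T\bigl(\norm{V^n}_\V+\norm{J^n}_{L^{4/3}}+\norm{\Iap^i}\bigr)\dt,
$$
and $\E\Lambda\le C$ by Lemma \ref{lem:energy}. For $r\ge1$, let $s_k=\sin(r\pi k/n)$ and $\xi_r=\sum_{k=1}^{n-1}s_k\mu^k$. Since $s_0=s_n=0$, summation by parts gives
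$$
\hat v^n_r=-\frac T{r\pi}\sum_{k=1}^{n-1}s_k(z^k-z^{k-1}),
\qquad\text{so}\qquad\norm{\hat v^n_r}_*\le\frac Cr\bigl(\Lambda+\norm{\xi_r}\bigr).
$$
The increments $\mu^k$ are orthogonal in $L^2(\Omega;L^2)$, so $\E\norm{\xi_r}^2\le C$ by \eqref{eq:w}. Hence
\[
\E\bigl([v^n]\bigr)\le C\,\E\Lambda+C\Bigl(\sum_{r\ge1}r^{-3/2}\,\E\norm{\xi_r}^2\Bigr)^{1/2}\le C.\qedhere
\]
\end{proof}

The laws of $(D,v^n)$ are thus tight on the Polish space $\cD\times L^2(\cO_T)$. By the theorems of Prokhorov and Skorokhod \cite[Chapter 2]{DZ}, along a subsequence there are random variables $(\tilde D^n,\tilde v^n)$ on a new probability space, with the same laws as $(D,v^n)$, such that
\begin{equation}\label{eq:skorokhod}
(\tilde D^n,\tilde v^n)\to(\tilde D,\tilde v)\quad\text{a.s.~in }\cD\times L^2(\cO_T).
\end{equation}
In particular, $\tilde D$ has the law of $D$. By Lemma \ref{lem:scheme}, $v^n$ is a Borel function of $D$, so $\tilde v^n$ is a.s.~the same function of $\tilde D^n$. In other words, $\tilde v^n$ is produced by the scheme with data $\tilde D^n$. We define $\tilde V^n,\tilde w^n,\tilde\gamma^n,\dots$ by that scheme. Then \eqref{eq:scheme} holds by construction, and Lemma \ref{lem:energy} holds by equality of laws.

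We also need filtrations. Let $\pi_t$ be the continuous map of $\cD\times L^2(\cO_T)$ into itself that keeps the initial values, stops the Brownian paths at time $t$, and multiplies the other components by $\En_{(0,t)}$. On the original basis, $\pi_t(D,v^n)$ is $\cF_t$-measurable, hence independent of $W(t+\cdot)-W(t)$. Independence is preserved by equality of joint laws and by a.s.~limits. So the usual augmentations of
$$
\sigma\bigl(\pi_t(\tilde D^n,\tilde v^n)\bigr)\qquad\text{and}\qquad\sigma\bigl(\pi_t(\tilde D,\tilde v)\bigr)
$$
form stochastic bases with $\tilde W^n$ and $\tilde W$, respectively. The step process $\tilde v^n$ is predictable on the first basis, by Lemma \ref{lem:scheme}. On the second, $\tilde v$ and the currents have predictable representatives, namely the limits of their averages over $(t-1/m,t)$ as $m\to\infty$.

From now on we drop the tildes.

\section{Solution to the model}\label{sec:limit}

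We first record the convergence of stochastic integrals in the form that we need.

\begin{lem}\label{lem:int}
Let $X$ be a separable Hilbert space and $\cH=L^2(0,T;\ell^2(X))$. On one probability space, let $W^n$ and $W$ be sequences of independent Brownian motions, each relative to its own filtration. Let $F^n$ and $F$ be predictable for the corresponding filtrations, with paths in $\cH$. Suppose that, in probability, $F^n\to F$ in $\cH$ and $W^n\to W$ in $C([0,T])^\N$. Then $\int_0^\cdot F^n\,dW^n\to\int_0^\cdot F\,dW$ in $C([0,T];X)$ in probability.
\end{lem}

\begin{proof}
Divide $(0,T]$ into $m$ equal intervals. Let $Q_m:\cH\to\cH$ discard the components with index $l>m$ and replace the others, on each interval, by their mean over the preceding interval (by zero on the first). The operators $Q_m$ are contractions, preserve predictability, and converge strongly to the identity. The finite sum $\int_0^\cdot Q_mF\,dW$ is a continuous function of $(F,W)$. So, for fixed $m$, the conclusion holds for the integrands $Q_mF^n$ and $Q_mF$.

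For any predictable $\Psi$ on any basis, stopping and Doob's inequality give
$$
P\Bigl(\sup_{t\le T}\Bigl\|\int_0^t\Psi\,dW\Bigr\|_X>\delta\Bigr)
\le\frac\varepsilon{\delta^2}+P\bigl(\norm\Psi_\cH^2>\varepsilon\bigr),\qquad\delta,\varepsilon>0.
$$
Apply this to $F-Q_mF$ and to $F^n-Q_mF^n$, noting that
$$
\norm{F^n-Q_mF^n}_\cH\le2\norm{F^n-F}_\cH+\norm{F-Q_mF}_\cH.
$$
Now let $n\to\infty$, then $m\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We pass to subsequences without relabelling. We use several times the fact that a weak $L^1$ limit and an a.e.~limit of the same sequence coincide.

\smallskip
\emph{Step 1: the potentials.}
By \eqref{eq:skorokhod}, we may assume that $v^n\to v$ a.e.~in $\Omega\times\cO_T$ and that $v^n(t)\to v(t)$ in $L^2$ for a.e.~$(\omega,t)$. By Lemma \ref{lem:energy}, we may also assume that
\begin{equation}\label{eq:weakV}
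V^n\rightharpoonup V=(v_i,v_e)\quad\text{in }L^2(\Omega\times(0,T);\V).
\end{equation}
Thus $v=v_i-v_e\in L^2(\Omega\times(0,T);H^1)$. Borel subsets of $H^1$ are Borel in $L^2$, so $v$ may be taken predictable with values in $H^1$. Since $\chi^n\to1$ a.e., Fatou's lemma gives $v\in L^4(\Omega\times\cO_T)$. By \eqref{eq:trace},
$$
\norm{v^n-v}_{L^2(0,T;\Lb)}^2\le C\norm{v^n-v}_{L^2(\cO_T)}\norm{v^n-v}_{L^2(0,T;H^1)}.
$$
The first factor on the right tends to zero a.s., and the second is bounded in $L^2(\Omega)$. Hence $v^n\to v$ in $L^2(0,T;\Lb)$ in probability.

\smallskip
\emph{Step 2: the noise, $w$ and $\gamma$.}
By Step 1, {\bf (A.4)} and {\bf (A.6)}, we have, in probability,
\begin{align*}
h(v^n)&\to h(v)&&\text{in }L^2(0,T;\Lb),\\
\bigl(\En_{\{l\le n\}}\beta_{u,l}(v^n)\bigr)_l&\to\bigl(\beta_{u,l}(v)\bigr)_l&&\text{in }L^2(0,T;\ell^2(\Lb)).
\end{align*}
Define $(w,\gamma)$ by \eqref{eq:duhamel}. These processes are adapted and satisfy \eqref{eq:ode}. By Lemma \ref{lem:int}, \eqref{eq:skorokhod} and \eqref{eq:duhamel},
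\begin{equation}\label{eq:uniform}
(N^n_v,N^n_w,w^n,\gamma^n)\to(N_v,N_w,w,\gamma)\quad\text{in }C([0,T];\Lb)^4
\end{equation}
in probability. We may assume that this holds a.s.~and that $w^n\to w$ a.e.~in $\Omega\times\cO_T$. Then $J^n\to\Ion(v,w)$ a.e., and Lemma \ref{lem:energy} yields
\begin{equation}\label{eq:weakJ}
J^n\rightharpoonup\Ion(v,w)\quad\text{in }L^{4/3}(\Omega\times\cO_T).
\end{equation}

\smallskip
\emph{Step 3: displacement and pressure.}
Let $(\bu(t),p(t))$ be the solution given by Lemma \ref{lem:mech} for $(\gamma(t),\bg(t))$. It satisfies \eqref{eq:mech} and has the required integrability. Almost surely, $\gamma^n(t^-)\to\gamma(t)$ in $\Lb$ for all $t>0$, by \eqref{eq:uniform}. Hence $\bu^n(t)\to\bu(t)$ in $(H^1)^3$ for a.e.~$(\omega,t)$, and
\begin{equation}\label{eq:M}
\bM_j(\bx,\nabla\bu^n)\to\bM_j(\bx,\nabla\bu)\quad\text{boundedly and in measure on }\Omega\times\cO_T.
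\end{equation}

\smallskip
\emph{Step 4: the bidomain equations.}
Fix $\Phi\in\V$ and a time $t\in(0,T)$ at which $v^n(t)\to v(t)$ in $L^2$ a.s. For every bounded random variable $\theta$, \eqref{eq:M} and dominated convergence give
\begin{align*}
\theta\En_{(0,t^+)}\bM_j(\bx,\nabla\bu^n)\nabla\vphi_j&\to\theta\En_{(0,t)}\bM_j(\bx,\nabla\bu)\nabla\vphi_j
&&\text{in }L^2(\Omega\times\cO_T),\\
\theta\En_{(0,t^-)}\vphi&\to\theta\En_{(0,t)}\vphi&&\text{in }L^4(\Omega\times\cO_T).
\end{align*}
Pair these with \eqref{eq:weakV} and \eqref{eq:weakJ}. It follows that the sum of the two integrals on the left of \eqref{eq:scheme} converges weakly in $L^1(\Omega)$ to the integral on the left of \eqref{eq:bidomain}. All other terms of \eqref{eq:scheme} converge a.s.~to their counterparts, by \eqref{eq:skorokhod} and \eqref{eq:uniform}. So \eqref{eq:bidomain} holds a.s.~for this $t$ and $\Phi$.

By Fubini's theorem and the separability of $\V$, \eqref{eq:bidomain} holds a.s.~for a.e.~$t$ and all $\Phi\in\V$. It holds for $\Phi=(1,1)$ by \eqref{eq:compat}, and therefore for all $\Phi\in(H^1)^2$.

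\smallskip
\emph{Step 5: continuity in time.}
Composition with a Lipschitz function preserves $H^1$ and commutes with the trace. By {\bf (A.6)} we have $\sum_l|\beta_{u,l}'|^2\le C$, so
$$
\sum_l\norm{\beta_{u,l}(v)}_{H^1}^2\le C\bigl(1+\norm v_{H^1}^2\bigr).
$$
Thus $N_v$ and $N_w$ have continuous paths in $H^1$. By Step 4 with $\vphi_e=0$, the function $y=v-N_v$ a.s.~satisfies
$$
y\in L^2(0,T;H^1)\cap L^4(\cO_T),\qquad\partial_ty\in L^2(0,T;(H^1)^*)+L^{4/3}(\cO_T).
$$
Every function with these two properties agrees a.e.~with an element of $C([0,T];L^2)$. This is the Lions--Magenes lemma, in the form given in \cite[Theorem II.1.8]{CV}. So $v$ has a representative with continuous paths in $L^2$. For this representative, \eqref{eq:bidomain} holds for all $t$, and in particular $v(0)=v_0$. It is adapted because $v(t)$ is the limit of its averages over $(t-1/m,t)$ when $t>0$. All the requirements of Definition \ref{def:sol} are now met.

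Finally, if $h$ is Lipschitz, then $h(v)\in L^2(0,T;H^1)$ a.s. Since $w_0,\gamma_0\in H^1$, formula \eqref{eq:duhamel} gives $w,\gamma\in C([0,T];H^1)$.
\end{proof}

\end{document}
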